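# Linear scaling of the low energy levels of the t–J model at arbitrary system size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diagonalization of small clusters suggests that most low energy levels of the $t$–$J$ model have the form $E=a\,t+b\,J$. We prove versions of this law whose errors stay controlled as the system grows. On a ring of $L$ sites with a fixed number of holes, the low lying levels of each momentum and spin sector lie within $O(J\sqrt{J/t}+J/L)$ of explicit linear functions. Factorized low energy states, including those with both spin and charge excited, have an energy width small compared to $J$. At arbitrary density the law holds up to $o(J)$ per site, uniformly in $L$. In 2D we prove it at every $J/t$ for fixed numbers of holes and reversed spins, with an error below the level spacing. The 2D singlets and triplets near half filling are not covered.

---

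Whether a doped antiferromagnet behaves like a Fermi liquid depends on how its spin and charge excitations are organized. If they separate, their energies should add, with $t$ as the scale of one and $J$ as the scale of the other. Eder, Chen, Lin, Ohta, Shih and Lee [1] tested this on short rings and on planar clusters of 16 and 18 sites. They found $E=a\,t+b\,J$ for most low lying levels and attributed the 1D result to the factorized wave function of Ogata and Shiba [2].

The 1D spectrum is known exactly at $J=0$ [3] and at $J=2t$ [4]. The linear law follows from degenerate perturbation theory about $J=0$ [2,5]. That expansion is controlled only when the exchange is small compared with the spacing of the charge levels, so its range shrinks to zero as $L$ grows. The difficulty is real: holes scatter from spin excitations and can bind to them [6,7]. Descriptions of long chains therefore rest on effective theories [5,6,8], and we know of no size-independent error bound for the $t$–$J$ levels. We give such bounds here. They use neither a gap nor integrability.

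The Hamiltonian is $H=T+JV$ with $t,J>0$, no double occupancy, and

$$T=-t\sum_{\langle xy\rangle,\sigma}(\tilde c^\dagger_{x\sigma}\tilde c_{y\sigma}+\text{h.c.}),\qquad V=\sum_{\langle xy\rangle}\left(\mathbf S_x\cdot\mathbf S_y-\tfrac14 n_xn_y\right).$$

Consider first a ring with $N\ge3$ electrons and $M=L-N$ holes. A state is a function of the ordered positions $x_1<\dots<x_N<x_1+L$, modulo a common shift by $L$, and of the spins in that order. It acquires a factor $(-1)^{N-1}$ under cyclic relabelling.

Let $u_j$ be 1 if the site to the right of electron $j$ is empty, and 0 otherwise. Let $b_j$ move electron $j$ to that site, so that $b_j^\dagger b_j=u_j$ and $b_jb_j^\dagger=u_{j-1}$. With $h_j=\mathbf S_j\cdot\mathbf S_{j+1}-\frac14$ acting on the spins of electrons $j$ and $j+1$,

$$T=-t\sum_j(b_j+b_j^\dagger),\qquad V=\sum_j(1-u_j)h_j .$$

The Heisenberg ring $H_s=\sum_jh_j$ commutes with $T$, and their joint eigenstates are the factorized states of Ref. [2]. For a spin state of momentum $Q$ one has $T=-2t\sum_i\cos k_i$, with $N$ distinct $k_i\in(2\pi\mathbb Z+Q)/L$ and total momentum $K=\sum_ik_i$. Every operator $T+cJH_s$ thus has exactly linear levels.

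Take $1\le M\le N/2$, let $Ne$ be the lowest eigenvalue of $H_s$, and put

$$\kappa=T/t+2M\ge0,\qquad X=H_s-Ne\ge0,\qquad J'=J(1-M/N).$$

Measuring energies from $-2Mt+J'Ne$, we have $H=H_0+W$ with

$$H_0=t\kappa+J'X,\qquad W=J\Big(\frac MNH_s-\sum_ju_jh_j\Big).\tag{1}$$

Since $-1\le h_j\le0$ and $\sum_j u_j\le M$, we have $\|W\|\le MJ$. This is as large as the term $bJ$ itself. The next two results show that the effect of $W$ at low energy is much smaller.

**Theorem 1.** *Fix a sector of total momentum and spin, or take the whole space. Let $E_k$ and $E_k^0$ be the eigenvalues of $H$ and $H_0$ there, in increasing order with multiplicity. Let $\kappa_*$ be the smallest eigenvalue of $\kappa$ there, and put $\bar E=E_k^0+2MJ$. For all $L$, $t$, $J$ and $k$,*

$$|E_k-E_k^0|\le 2J\rho\sqrt{M\bar E/t},\qquad \rho=3+\frac{\bar E-t\kappa_*}{J'} .\tag{2}$$

A compact block of $N$ momenta centred at $K/N$, with $|K|\le\pi$, has total momentum $K$. Its hole momenta lie within $\pi M/N$ of the band edge. Hence $\kappa_*\le\pi^2M^3/N^2$ whenever the spin ring has a state of the given spin at the corresponding $Q$. For the levels within $\lambda J$ of $t\kappa_*$, Eq. (2) then gives

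$$|E_k-E^0_k|\le C(M,\lambda)\,J\left(\sqrt{J/t}+1/L\right).\tag{3}$$

Spin excitations on the scale of the des Cloizeaux–Pearson mode [9] have $\lambda$ of order one, so (3) covers the $J$-branches of Ref. [1]. Where two of these linear levels cross, the true levels split by at most twice the bound.

The mixed branches, whose charge energy can be far above $J$, are treated state by state.

**Theorem 2.** *Let $\psi$ be a normalized factorized state with $X\psi=x\psi$ and $H_0\psi=E^0\psi$. Let $P_\gamma$ project onto the eigenstates of $H$ with $|E-E^0|\ge\gamma>0$. Then*

$$\|P_\gamma\psi\|\le\frac{2J(x+3)}{\gamma}\sqrt{\frac{M(E^0+MJ+\gamma)}{t}} .\tag{4}$$

For fixed $M$ and $x$, and $E^0,J\ll t$, almost all the weight of $\psi$ therefore lies within $o(J)$ of $a\,t+b\,J$. This holds for every $L$, however large $E^0/J$ is.

Both theorems follow from one inequality, in which $R=X+3$.

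**Lemma.** *For all vectors $\alpha,\beta$,*

$$|\langle\alpha,W\beta\rangle|\le J\sqrt M\left(\|\kappa^{1/2}\alpha\|\,\|R\beta\|+\|\alpha\|\,\|\kappa^{1/2}R\beta\|\right),\tag{5}$$

$$|\langle\beta,W\beta\rangle|\le 2J\sqrt M\,\|\kappa^{1/2}\beta\|\,\|R\beta\| .\tag{6}$$

*Proof.* We write the coupling as a lattice derivative and move the derivative onto the holes, in the spirit of the Lieb–Yamazaki polaron estimate [10]. The point is that the antiderivative, a sum of order $N$ bond energies, is controlled by $R$ with no factor of $N$.

(i) *An arc cannot have a large negative energy.* Put $g_j=h_j-e$, so that $X=\sum_jg_j$. The inequality $h_j+h_{j+1}\ge-\frac32$ and the trace of $H_s$ give $-\frac34\le e\le-\frac14$. Hence $\|g_j\|\le\frac34$.

Let $G$ be the sum of $m$ consecutive $g_j$, with $1\le m\le N-2$. As a trial state for $H_s$, take any state on the $m+1$ sites of this arc. On the other sites take the reduced state of the uniform mixture of ground states of $H_s$. That mixture is invariant under translations and spin rotations. So the $N-m-2$ outer bonds have energy $e$ each, and the two connecting bonds have energy $-\frac14$ each. The variational principle gives

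$$Ne\le\langle G\rangle+me+(N-m-2)e-\tfrac12 ,$$

and therefore $G\ge2e+\frac12\ge-1$.

(ii) *Arcs are controlled by $R$.* Write $X=G+G'+g'+g''$, where $G'$ contains the outer bonds and $g',g''$ are the connecting ones. The operators $G$ and $G'$ commute, and both are at least $-1$. Thus $(G-G')^2\le(G+G'+2)^2$, and for any vector $\xi$,

$$\|(G-G')\xi\|\le\|(X+2)\xi\|+\tfrac32\|\xi\| .$$

Since $G-X/2=(G-G'-g'-g'')/2$ and $R\ge3$,

$$\|(G-X/2)\xi\|\le\tfrac12\|(X+2)\xi\|+\tfrac32\|\xi\|\le\|R\xi\| .$$

The final bound also holds for $m=0$ and $m=N-1$, where $G-X/2$ equals $-X/2$ and $X/2-g_j$ for some $j$. Define

$$F_j=\frac1N\sum_{m=0}^{N-1}\Big(\sum_{i=j}^{j+m-1}g_i-\frac X2\Big).$$

Then

$$F_j-F_{j+1}=h_j-H_s/N,\qquad\|F_j\xi\|\le\|R\xi\| .\tag{7}$$

(iii) *Summation by parts.* Put $U=\sum_ju_j$. Then $Z=M-U\ge0$ counts the pairs of adjacent holes. From (1) and (7),

$$W/J=ZH_s/N-\sum_jF_j(u_j-u_{j-1}).$$

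For $D_j=u_j-b_j^\dagger$ and $C_j=u_j+b_j^\dagger$, direct multiplication gives

$$u_j-u_{j-1}=\tfrac12(D_j^\dagger C_j+C_j^\dagger D_j),$$

$$\sum_jD_j^\dagger D_j=\kappa-2Z,\qquad \sum_jC_j^\dagger C_j=4U-\sum_jD_j^\dagger D_j\le4U .$$

These charge operators commute with $F_j$ and $R$. Hence

$$\langle\alpha,W\beta\rangle/J=\langle\alpha,Z(H_s/N)\beta\rangle-\tfrac12\sum_j\langle D_j\alpha,F_jC_j\beta\rangle-\tfrac12\sum_j\langle C_j\alpha,F_jD_j\beta\rangle .$$

By (7) and $\|H_s\|\le N$, the moduli of the first two terms add up to at most

$$\|Z^{1/2}\alpha\|\,\|Z^{1/2}\beta\|+\|(\kappa-2Z)^{1/2}\alpha\|\,\|U^{1/2}R\beta\| .$$

By the Schwarz inequality and $U+Z=M$, this is at most $\sqrt M\,\|\kappa^{1/2}\alpha\|\,\|R\beta\|$. The third term is at most $\sqrt M\,\|\alpha\|\,\|\kappa^{1/2}R\beta\|$ in modulus. This proves (5). For $\alpha=\beta$ the third term is the complex conjugate of the second, which gives (6). ∎

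*Proof of Theorem 1.* Since $\|W\|\le MJ$, we have $|E_i-E_i^0|\le MJ$ for all $i$. Let $\psi$ be a unit vector in the span of the first $k$ eigenvectors of $H$. On this span the spectrum of $H-t\kappa_*$ lies in $[-MJ,\;E_k^0-t\kappa_*+MJ]$. It follows that

$$\|(H_0-t\kappa_*)\psi\|\le\bar E-t\kappa_*,\qquad t\langle\kappa\rangle\le\langle H_0\rangle\le\bar E .$$

The same bounds hold on the span of the first $k$ eigenvectors of $H_0$. The operators $J'X$ and $H_0-t\kappa_*$ commute and satisfy $0\le J'X\le H_0-t\kappa_*$, so $\|R\psi\|\le\rho$.

By (6), $|\langle W\rangle|$ is bounded by the right side of (2) on both spans. The min–max principle, applied with each span in turn, gives (2). ∎

*Proof of Theorem 2.* Put $\alpha=(H-E^0)^{-1}P_\gamma\psi$, with the inverse taken on the range of $P_\gamma$. Since $(H-E^0)\psi=W\psi$, we have $\|P_\gamma\psi\|^2=\langle\alpha,W\psi\rangle$. Also $\|\alpha\|\le\|P_\gamma\psi\|/\gamma$. From $t\kappa\le H+MJ$,

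$$t\|\kappa^{1/2}\alpha\|^2\le\sup_{|s|\ge\gamma}\frac{E^0+MJ+|s|}{s^2}\,\|P_\gamma\psi\|^2=\frac{E^0+MJ+\gamma}{\gamma^2}\,\|P_\gamma\psi\|^2 .$$

Insert these bounds into (5), together with $R\psi=(x+3)\psi$ and $t\|\kappa^{1/2}\psi\|^2\le E^0$. The result is (4). ∎

For the ground state of a long ring the error is smaller still. As $L\to\infty$ at fixed $M$, we have $E^0_1\to0$ and $\rho\to3+2M$. Applying (6) to the ground state of $H_0$ gives $\limsup E_1\le0$. Applying it to the ground state of $H$ gives

$$E_1\ge t\langle\kappa\rangle-2J\rho\sqrt{M\langle\kappa\rangle}\ge-M\rho^2J^2/t .$$

With the known limit $e\to-\ln2$ [11], inserting $M$ holes into an infinite Heisenberg chain thus changes its energy by $-2Mt+MJ\ln2+O(J^2/t)$.

At finite doping the Lemma is too weak, because $\kappa$ is then extensive. A pattern in the spin energies could in principle modulate the spacing of the electrons and gain energy already at first order in $J$. The next result excludes this. Let $n=N/L$, let $T_0$ be the lowest eigenvalue of $T$, and put

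$$H_1=T+Jp\,H_s,\qquad p=n-\frac{\sin^2\pi n}{\pi^2n} .$$

This is the first order Hamiltonian of Ref. [5]. Here $H$ is again the unshifted Hamiltonian.

**Theorem 3.** *For every $\varepsilon>0$ there is a $\delta>0$ with the following property. Let $J/t\le\delta$, $L\ge1/\delta$ and $3\le N\le L$. In any sector, the ordered levels $E_k$ of $H$ and $E_k^1$ of $H_1$ satisfy*

$$|E_k-E_k^1|\le\varepsilon JL\qquad\text{whenever}\qquad E_k^1\le T_0+\delta tL .\tag{8}$$

The window contains the whole band of spin excitations, and no relation between $J/t$ and $L$ is required.

*Proof.* Both $V$ and $pH_s$ lie between $-L$ and $0$. So on the span of the first $k$ eigenvectors of $H$ or of $H_1$ we have $\langle T\rangle\le T_0+3\delta tL$. By min–max and compactness it suffices to show

$$\langle V-pH_s\rangle/L\to0\tag{9}$$

for every sequence of states with $L\to\infty$, $N/L\to n$ and $(\langle T\rangle-T_0)/(tL)\to0$. For $n=0$ and $n=1$ this follows from operator norms, so let $0<n<1$.

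(i) *The charge state is locally the Fermi sea.* Opening one bond changes $T/t$, $V$ and $H_s$ by $O(1)$. The Hilbert space is then a product of spinless fermions and a chain of $N$ spins, and

$$V-pH_s=\sum_xO_x\,h_{\nu(x)}+O(1),\qquad O_x=n_x(n_{x+1}-p),\qquad \nu(x)=\sum_{y\le x}n_y .$$

We set $h_j=0$ outside $1\le j\le N-1$.

Average the fermion state over translations. Any limit has density $n$ and minimal kinetic energy, so its momentum distribution is the indicator of $|k|<\pi n$. This identifies the limit as the Fermi sea $\omega$. The value of $p$ is chosen so that $\omega(O_x)=0$. Put $\bar O=\ell^{-1}\sum_{x=1}^{\ell}O_x$. Since $\omega$ is clustering, $v_\ell=\omega(\bar O^2)\to0$ as $\ell\to\infty$.

(ii) *Distant entangled pairs.* Let $P$ be the one-particle Fermi projection and $\Theta$ the projection onto $x\ge1$. The spectrum of a self-adjoint Toeplitz operator is the interval between the essential extremes of its symbol [12]. So $A=\Theta P\Theta$ has spectrum $[0,1]$. The same fact underlies the result that critical fermions can embezzle entanglement [13].

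Choose orthonormal $f_i$ supported in $x\ge1$ with $\|(A-\frac12)f_i\|\to0$, and put $f_i'=2(1-\Theta)Pf_i$. Then

$$\langle f_i',f_j'\rangle=4\langle f_i,(A-A^2)f_j\rangle,\qquad \left\|Pf_i-\tfrac12(f_i+f_i')\right\|\to0 .$$

Thus the $f_i'$ are asymptotically orthonormal. Moreover the $f_i$ tend weakly to zero.

Fix $\ell$, an integer $r$, and $\theta>0$. Truncating and orthonormalizing, we obtain $2r$ orthonormal orbitals of finite support with these properties:

- The $f_1,\dots,f_r$ lie in $x>\ell+1$, and the $f_1',\dots,f_r'$ lie in $x\le0$.
- Each $(f_i+f_i')/\sqrt2$ is within $\theta$ of the range of $P$.
- Each $(f_i-f_i')/\sqrt2$ is within $\theta$ of the kernel of $P$.

Let $\Gamma$ project onto the states in which all these sums are occupied and all these differences are empty. Then $\omega(1-\Gamma)\le2r\theta^2$.

(iii) *The pairs randomize the electron labels.* For $0\le x\le\ell$ write $\nu(x)=\nu'(x)+\zeta$, where $\zeta$ counts the fermions in the orbitals $f_i'$. The operators $\nu'(x)$, and the $O_x$ with $1\le x\le\ell$, do not act on the $2r$ orbitals. On the range of $\Gamma$ those orbitals are in a fixed pure state, in which $\zeta$ is binomially distributed. For $Y=\ell^{-1}\sum_{x=1}^\ell O_xh_{\nu(x)}$ we therefore have

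$$\Gamma Y\Gamma=\Gamma\,\ell^{-1}\sum_{x=1}^{\ell}O_x\tilde h_{\nu'(x)},\qquad \tilde h_j=2^{-r}\sum_{s=0}^r\binom rs h_{j+s} .$$

The largest binomial weight is at most $r^{-1/2}$, so $\|\tilde h_{j+1}-\tilde h_j\|\le2r^{-1/2}$. Replacing $\nu'(x)$ by $\nu'(0)$ costs at most $2\ell r^{-1/2}$. Since $\|Y\|\le1$, $\|\tilde h_j\|\le1$ and $\Gamma$ commutes with $\bar O$, every state satisfies

$$|\langle Y\rangle|\le\langle\bar O^2\rangle^{1/2}+2\ell r^{-1/2}+2\langle1-\Gamma\rangle^{1/2}.$$

The right side no longer involves the spins. Average over translates of the construction, using concavity of the square root. The translates that do not fit into the chain are a vanishing fraction. By (i),

$$\limsup|\langle V-pH_s\rangle|/L\le v_\ell^{1/2}+2\ell r^{-1/2}+2\theta\sqrt{2r}.$$

Letting first $\theta\to0$, then $r\to\infty$, then $\ell\to\infty$ proves (9). ∎

In particular, the energy per site of the infinite chain is

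$$-\frac{2t}{\pi}\sin\pi n-J\ln2\left(n^2-\frac{\sin^2\pi n}{\pi^2}\right)+o(J).$$

This is the formula of Ref. [5], now obtained with the thermodynamic limit taken first. It is also the first order energy of hard-core bosons with nearest neighbor attraction $J\ln2$, the type of model used for the holes in Ref. [1].

In 1D, then, the linear law survives when the charge levels are far denser than $J$. For few holes it holds level by level, and at finite doping it holds per site.

In 2D a moving hole permutes the spins, and no operator plays the role of $H_s$. The law can nevertheless be proved at high spin, and there it needs no restriction on $J/t$. Take an $L\times L$ torus with $L$ even, $M$ holes and $M'$ down spins, all other spins being up. Let $E_k^0$ be the ordered values of

$$-2t\sum_{i=1}^M(\cos p_{ix}+\cos p_{iy})-J\sum_{j=1}^{M'}(2+\cos q_{jx}+\cos q_{jy}).\tag{10}$$

Here $\mathbf p_i,\mathbf q_j\in(2\pi/L)\mathbb Z^2$. The $\mathbf p_i$ are occupied as fermions and the $\mathbf q_j$ as bosons.

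**Theorem 4.** *For fixed $M$, $M'$, $k$ and any $t,J>0$, the $k$-th level of $H$ in this sector satisfies*

$$|E_k-E_k^0|\le\frac{C}{L^2\sqrt{\ln L}},$$

*with $C$ independent of $L$.*

The excitation energies are of order $L^{-2}$, so the law holds here with vanishing relative error. The proof uses the small capacity of a point in 2D, as in Refs. [14,15].

*Proof.* Regard the holes as fermions and the down spins as bosonic magnons. Multiply the wave function by $(-1)^{x+y}$ for each particle, and extend it by zero to configurations in which two particles coincide.

Let $\mathcal Q_0$ be the quadratic form of $-t\sum_i\Delta_i-\frac J2\sum_j\Delta_j$, where the $\Delta$ are lattice Laplacians for the holes and the magnons. Its levels $\epsilon_k^0$ are the values (10) shifted by $4Mt+4M'J$. The form of $H+4Mt+4M'J$, with levels $\epsilon_k$, is

$$\mathcal Q=\mathcal Q_0+t\,\Sigma+\tfrac J2\,n_{hm}+J\,n_{mm}.$$

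Here $n_{hm}$ and $n_{mm}$ count adjacent hole–magnon and magnon–magnon pairs, and $\Sigma$ exchanges an adjacent hole and magnon.

We have $\pm\Sigma\le n_{hm}$. The hops into forbidden configurations give $\mathcal Q_0\ge(t+\frac J2)n_{hm}$ on physical states. Hence on those states

$$\mathcal Q_0\le(1+2t/J)\,\mathcal Q .\tag{11}$$

Moreover $\mathcal Q(f,\psi)=\mathcal Q_0(f,\psi)$ for physical $\psi$ if $f$ vanishes whenever two particles coincide or are adjacent.

Let $\chi$ be the product over all pairs of $w(d)=\min(1,2\ln d/\ln L)$, where $d$ is the Euclidean distance of the pair on the torus and $w(0)=0$. Then $\sum|\nabla w|^2=O(1/\ln L)$, and $\chi\ne1$ on a fraction $O(1/L)$ of the configurations.

Fix $\Lambda$, and let $f$ be a normalized free eigenfunction with $\epsilon^0\le\Lambda/L^2$. The number of such levels is bounded in $L$. Since $f$ is a bounded sum of plane waves with momenta $O(1/L)$,

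$$\|(1-\chi)f\|^2=O(1/L),\qquad \mathcal Q_0\big((1-\chi)f\big)=O\big(1/(L^2\ln L)\big).$$

Put $\eta=L^{-2}(\ln L)^{-1/2}$. The trial functions $\chi f$ give $\epsilon_k\le\epsilon_k^0+O(\eta)$.

For the converse, let $\psi_1,\dots,\psi_k$ be the lowest normalized eigenvectors of $\mathcal Q$. By (11), $\mathcal Q_0(\psi_i)=O(L^{-2})$. Choose $\Lambda$ so that each $\psi_i$ has weight at most $1/(4k)$ on the free levels above $\Lambda/L^2$. For $f$ below this cutoff, the identity $\epsilon_i\langle\chi f,\psi_i\rangle=\mathcal Q_0(\chi f,\psi_i)$ gives

$$(\epsilon^0-\epsilon_i)\langle f,\psi_i\rangle=\mathcal Q_0\big((1-\chi)f,\psi_i\big)-\epsilon_i\langle(1-\chi)f,\psi_i\rangle=O(\eta).$$

Suppose $\epsilon_k\le\epsilon_k^0-B\eta$ with a sufficiently large constant $B$. Then each $\psi_i$ has weight at most $1/(4k)$ on the free levels of index $\ge k$ below the cutoff. The $k$ orthonormal vectors $\psi_i$ would have total weight at least $k-\frac12$ in a space of dimension $k-1$, which is impossible. ∎

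Some of these levels are exactly linear. For $M=M'=1$ and nonzero $p,q\in(2\pi/L)\mathbb Z$ with $0<p,q<\pi$, the function $\sin p(x_1-x_2)\,\sin q(y_1-y_2)$ vanishes at contact. It is therefore an eigenstate for all $t$ and $J$, with energy $-(2t+J)(\cos p+\cos q)-2J$.

The linear law thus holds in large systems for two different reasons. In 1D the holes preserve the order of the spins and move fast enough to average over the bond energies. In 2D at high spin the holes and magnons rarely meet. A linear level in 2D is consequently not by itself evidence for spin–charge separation.

These results have definite limits. The constants in (2) and (4) are not optimized and are too large to be useful at $J/t\approx0.5$. At fixed $J/t$ these bounds resolve energies of order $J$, but not the level spacing of a very long ring. Theorem 3 gives no rate of convergence and resolves only extensive excitation energies.

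Finally, we have not proved the law for the 2D singlets and triplets near half filling, nor the hole columns seen in Ref. [1]. For those states a size-independent analogue of (3) seems doubtful. At small $J/t$ a hole is expected to form a ferromagnetic polaron [16], whose energy contains a term of order $\sqrt{tJ}$.
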